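\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oab}{\mathcal{O}_{\alpha\beta}}
\newcommand{\ou}{\overline{u}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Classification of positive solutions]{Classification and exact multiplicity of positive solutions for semilinear problems involving sign-changing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Positive solutions, Nonlinearities having zeros, Spike layers, Exact multiplicity}
\subjclass[2020]{35B09, 35B25, 35B40, 35J61}

\begin{abstract}
We describe, as $\lambda\to\infty$, all the uniformly bounded positive solutions of
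\[
\begin{cases}
-\Delta u=\lambda f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $f$ is a generic nonlinearity with $f(0)\geq0$ and any number of sign changes, and $\Omega$ is a strictly star-shaped domain of $\R^N$ or a simply connected domain of $\R^2$. No bound on the energy or on the Morse index is assumed. Every solution consists of a boundary layer, a flat plateau and finitely many radial spikes. The number of spikes is bounded in terms of $\Omega$ alone, and their positions obey a balance law. In the plane, the topological hypothesis is optimal.

When $f(0)>0$, the ground states are nondegenerate and $\Omega$ is uniformly convex, we also find the exact number of solutions for large $\lambda$, and we transfer this count to the Robin problem with a large boundary parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the problem
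\begin{equation}\tag{$P_\lambda$}\label{P}
\begin{cases}
-\Delta u=\lambda f(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
for large $\lambda$. Here $\Omega\subset\R^N$ ($N\geq2$) is a bounded domain of class $C^2$, with outward normal $\nu$, and we write $d_\Omega=\dist(\cdot,\partial\Omega)$. The function $f$ is positive between two of its zeros, $0<\alpha<\beta$, and may change sign many times below $\alpha$. Our goal is to describe \emph{all} the solutions with $0<u<\beta$, and in particular those in
\[
\Oab=\{u\in C(\overline\Omega): u\geq0,\ \alpha<\max u<\beta\}.
\]

Existence is well understood. Let $F(s)=\int_0^sf$. Following Brown and Budin \cite{BB}, Hess \cite{He} found two solutions in $\Oab$ for large $\lambda$ when $f(0)>0$ and the area condition
\begin{equation}\label{area}
F(s)<F(\beta)\quad\text{for all }s\in[0,\beta)
\end{equation}
holds. This condition is also necessary (\cite{CS,DS}), and under it the maximal solution tends to $\beta$ inside $\Omega$ (\cite{CS}). Recently, Carmona Tapia, Mart\'inez Aparicio and Mart\'inez-Aparicio \cite{CMM} showed that \eqref{area} is not needed under the Robin condition $\partial_\nu u+\gamma u=0$, and that \eqref{P} is recovered as $\gamma\to\infty$.

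Much less is known about the non-maximal solutions. Their behaviour is singled out as a difficult question in \cite{CMM}. For nonnegative $f$, subcritical to the right of $\alpha$, a second solution tends to $\alpha$ (\cite{BGI}). For sign-changing $f$, the existing theory treats solutions with some additional property. Least energy and mountain pass solutions of model problems have one spike (\cite{NW,DW}). Solutions of bounded Morse index were described in low dimensions by Dancer \cite{D05}, which is the closest result to ours. Solutions with a prescribed number of peaks are studied in \cite{DY1,DY2}. The descriptions of the whole solution set that we know rely on symmetries of the domain (\cite{D95,GP,OS}). The obstacle is that $-\Delta u=f(u)$ has a great variety of entire solutions, so that solutions of \eqref{P} might concentrate on curves, on hypersurfaces or on open sets. Radial solutions in an annulus show that concentration on hypersurfaces does occur.

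We prove that nothing of this kind happens in two large classes of domains. Set $\mathcal Z=\{s\in[0,\beta]:f(s)=0>f'(s)\}$. We assume throughout that
\begin{equation}\tag{H}\label{H}
\begin{gathered}
f\in C^{1,\theta}([0,\beta])\text{ for some }\theta\in(0,1),\qquad f(0)\geq0,\\
\text{the zeros of $f$ in $[0,\beta]$ are simple, and $F$ is injective on $\mathcal Z$.}
\end{gathered}
\end{equation}
The conditions in the second line are generic. Let
\[
\mathcal A=\{a\in\mathcal Z:F(s)<F(a)\text{ for all }s\in[0,a)\},
\]
so that $0\in\mathcal A$ whenever $0\in\mathcal Z$. For $a\in\mathcal A$, the \emph{boundary layer} $\phi_a$ is the nondecreasing solution of $-\phi''=f(\phi)$ with $\phi(0)=0$ and $\phi(\infty)=a$. Thus $\phi_0\equiv0$, while $\phi_a'>0$ on $[0,\infty)$ if $a>0$. A \emph{ground state over $a$} is a radial solution of
\[
-\Delta U=f(a+U)\ \text{ in }\R^N,\qquad 0<U<\beta-a,\qquad U(\infty)=0.
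\]

Our main result is the following.

\begin{theorem}\label{T1}
Assume that $(z-x_0)\cdot\nu(z)>0$ on $\partial\Omega$ for some $x_0\in\Omega$, or that $N=2$ and $\Omega$ is simply connected. There is $\eta>0$, depending only on $\Omega$, with the following property.

Let $f$ satisfy \eqref{H}, let $\lambda_n\to\infty$, and let $0<u_n<\beta$ solve $(P_{\lambda_n})$. Then, along a subsequence, there are $a\in\mathcal A$, an integer $m\geq0$, ground states $U_1,\dots,U_m$ over $a$ and points $p_{i,n}\to P_i$ such that
\begin{equation}\label{expansion}
u_n(x)=\phi_a\big(\sqrt{\lambda_n}\,d_\Omega(x)\big)+\sum_{i=1}^mU_i\big(\sqrt{\lambda_n}(x-p_{i,n})\big)+o(1)
\end{equation}
uniformly in $\Omega$, with $d_\Omega(P_i)\geq\eta$ and $|P_i-P_j|\geq\eta$ for $i\neq j$. If $m=0$, then $u_n$ is the maximal solution in $[0,a]$ for large $n$.
\end{theorem}

In particular, every sequence of non-maximal solutions in $\Oab$ has $m\geq1$ and a plateau $a<\alpha$, in contrast with the case $f\geq0$. The ground states need not be unique or nondegenerate.

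Next, we locate the spikes. Put $\sigma=1$ if $a>0$ and $\sigma=2$ if $a=0$. For a compact set $K\subset\overline\Omega$ and $P\in K$, let
\begin{equation}\label{rho}
\begin{split}
\rho(P)&=\min\{\dist(P,K\setminus\{P\}),\ \sigma d_\Omega(P)\},\\
\mathcal N(P)&=\{Q-P:Q\in K,\ |Q-P|=\rho(P)\}\cup\{P-z:z\in\partial\Omega,\ \sigma|z-P|=\rho(P)\}.
\end{split}
\end{equation}
The vectors in $\mathcal N(P)$ represent the attraction of the nearest spikes and the repulsion of the boundary.

\begin{theorem}\label{T2}
In Theorem~\ref{T1}, let $K=\{P_1,\dots,P_m\}$.
\begin{enumerate}
\item[i)] The convex hull of $\mathcal N(P_i)$ contains $0$ whenever $\rho(P_i)=\min_K\rho$. If $a>0$, this holds for every $i$.
\item[ii)] If $(z-x_0)\cdot\nu(z)\geq r>0$ on $\partial\Omega$, then $\rho\geq\sigma r$ on $K$.
\item[iii)] If $\Omega$ is convex and contains a unique ball of maximal radius, then $m\leq1$, and the spike, if there is one, converges to the centre of that ball.
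\end{enumerate}
\end{theorem}

For $f(s)=s^p-s$, conclusions of this type were known for solutions assumed to have a fixed number of peaks (see \cite{DY2}). To the best of our knowledge, Theorem~\ref{T1} is new even for this nonlinearity. Dancer and Yan \cite{DY1} proved for it that, in a smooth bounded domain with nontrivial homology, there are $m$-peak solutions for every $m$ once $\lambda$ is large. This leads to a sharp dichotomy in the plane.

\begin{corollary}\label{C}
Let $f(s)=s^p-s$, with $p>1$ and $(N-2)p<N+2$. If $\Omega$ is as in Theorem~\ref{T1}, the normalised energy $\lambda^{N/2}\int_\Omega u^{p+1}$ is bounded over all the positive solutions of \eqref{P} as $\lambda\to\infty$. A smooth bounded planar domain has this property if and only if it is simply connected.
\end{corollary}

Finally, we count the solutions in the setting of \cite{He}. A ground state is \emph{nondegenerate} if the bounded solutions of $-\Delta z=f'(a+U)z$ are spanned by the functions $\partial_iU$.

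\begin{theorem}\label{T3}
Let $\Omega$ be convex and of class $C^3$, with positive principal curvatures. Let $f\in C^3$ satisfy \eqref{H}, \eqref{area} and $f(0)>0$. Suppose that there are exactly $k<\infty$ pairs $(a,U)$ in which $a\in\mathcal A$ and $U$ is a ground state over $a$ with $a+U(0)>\alpha$, and that these ground states are nondegenerate. Then, for every large $\lambda$, problem \eqref{P} has exactly $k+1$ solutions in $\Oab$, all of them nondegenerate.

For each such $\lambda$ and all $\gamma>\gamma_0(\lambda)$, the equation has exactly $k+1$ solutions in $\Oab$ with $\partial_\nu u+\gamma u=0$ on $\partial\Omega$.
\end{theorem}

The count is therefore the same as in a ball. For instance, if $f(s)=(a-s)(\alpha-s)(\beta-s)$ with $0<a<\alpha<(a+\beta)/2$, the ground state is unique and nondegenerate (\cite[Theorem~2]{LR}), so for large $\lambda$ the two solutions of Hess are the only ones in $\Oab$. We do not treat the case $f(0)<0$, nor the Robin problem with $\gamma$ fixed as $\lambda\to\infty$.

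The proofs work with the set $K$ on which the solutions stay above their plateau in the limit. At the outset this is an arbitrary compact set. We show that it has two local properties: an exposed point of $K$ is an isolated spike, and the forces acting on an isolated spike balance. Together they prevent the crowded part of $K$ from having an outermost point. In the domains of Theorem~\ref{T1}, that part must then be empty.

Section~\ref{S2} contains two Liouville theorems and identifies the plateau. The two properties of $K$ are proved in Section~\ref{S3}. In Section~\ref{S4} we solve a projected problem in order to count the solutions with one spike. The results above are proved in Section~\ref{S5}.

\section{Preliminaries}\label{S2}

We extend $f$ to $\R$ with the same regularity, with $|f'|\leq\Lambda$, and with $f>0$ on $(-\infty,0]$ if $f(0)>0$. Constants $C,c>0$ do not depend on $n$, and subsequences are not relabelled. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

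\subsection{Two Liouville theorems}

A solution $w$ of $-\Delta w=f(w)$ is \emph{stable} if $\int f'(w)\zeta^2\leq\int|\nabla\zeta|^2$ for all test functions $\zeta$. This holds if some directional derivative of $w$ is positive, and it passes to locally uniform limits. The next result is essentially due to Liu, Wang, Wei and Wu \cite{LWWW}. We prove the version that we need.

\begin{lemma}\label{stable}
In any dimension, a stable entire solution of $-\Delta w=f(w)$ with values in $[0,\beta]$ is constant.
\end{lemma}

\begin{proof}
Choose $\mu>0$ with $f'<-\mu$ on $\mathcal Z$, and let $E=\{f'(w)\geq-\mu\}$ and $\zeta=e^{-\varepsilon\langle x\rangle}$. We have $\frac12\Delta|\nabla w|^2\geq\mu|\nabla w|^2-C1_E$ and $|\Delta\zeta^2|\leq C\varepsilon\zeta^2$. Hence $\int|\nabla w|^2\zeta^2\leq C\int_E\zeta^2$ for small $\varepsilon$. Suppose that $w$ is not constant, so that $|E|>0$.

Let $\mathcal Q=|\nabla w|^2|D(\nabla w/|\nabla w|)|^2$ where $\nabla w\neq0$, and $\mathcal Q=0$ elsewhere. Testing stability with $|\nabla w|\zeta$, as in \cite{SZ}, gives
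\[
\int\mathcal Q\zeta^2\leq\int|\nabla w|^2|\nabla\zeta|^2\leq C\varepsilon^2\int_E\zeta^2 .
\]
By Fubini's theorem, $\int_E\zeta^2(x)\big(\int_{B_j(x)}\mathcal Q\big)dx\leq C_j\varepsilon^2\int_E\zeta^2$ for each $j$. So there are $x_j\in E$ with $\int_{B_j(x_j)}\mathcal Q\leq1/j$.

A limit $w_\infty$ of $w(x_j+\cdot)$ is stable, and it is not constant because $w_\infty(0)\notin\mathcal Z$. Its gradient has constant direction in some open set, so $w_\infty$ is one-dimensional by unique continuation. Periodic and homoclinic solutions of the ordinary differential equation are unstable. Thus $w_\infty$ connects two different points of $\mathcal Z$, at which $F$ takes the same value. This contradicts \eqref{H}.
\end{proof}

The second result is well known (cf.\ \cite{CS}).

\begin{lemma}\label{linear}
Let $a\in\mathcal A$ be positive. A bounded solution of $-\Delta z=f'(\phi_a(x_N))z$ in $\{x_N>0\}$ that vanishes on $\{x_N=0\}$ is zero. So is a bounded solution of $-\Delta z=f'(a)z$ in $\R^N$.
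\end{lemma}

\begin{proof}
The second claim holds because $f'(a)<0$. For the first, $h(t)=\sup|z(\cdot,t)|$ satisfies $h''+f'(\phi_a)h\geq0$ weakly, so $(\phi_a')^2(h/\phi_a')'$ is nondecreasing. Since $h(0)=0$, this quantity is eventually bounded below by a positive constant unless $h\equiv0$. As $\phi_a'$ is asymptotic to a decaying exponential, $h$ would then be unbounded.
\end{proof}

\subsection{The plateau}

Until the end of Section~\ref{S3}, $\Omega$ is any bounded $C^2$ domain. We rescale by $R=R_n=\sqrt{\lambda_n}$, so that
\[
-\Delta u_n=f(u_n),\quad0<u_n<\beta\quad\text{in }\Omega_n=R\Omega,\qquad u_n=0\quad\text{outside }\Omega_n .
\]
Let $d(x)=\dist(x,\R^N\setminus\Omega_n)$. The functions $u_n$ are bounded in $C^{1,\theta}(\overline{\Omega_n})$. Thus any translates $u_n(x_n+\cdot)$ converge, along a subsequence, to a solution in $\R^N$ or in a half-space. We call it a \emph{local limit}.

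\begin{lemma}\label{plateau}
Along a subsequence, there is $a\in\mathcal A$ such that
\begin{enumerate}
\item[i)] $\liminf u_n(x_n)\geq a$ whenever $d(x_n)\to\infty$,
\item[ii)] $u_n-\phi_a(d)\to0$ in $C^1(\{0<d\leq T\})$ for every $T>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a local limit in a half-space, say $\{x_N>0\}$. If $w\equiv0$, then $f(0)=0$. Moreover $f'(0)<0$, since otherwise $-\Delta u_n\geq cu_n>0$ on arbitrarily large balls.

If $w\not\equiv0$, then $w>0$. We use two theorems of Berestycki, Caffarelli and Nirenberg on bounded positive solutions of the half-space Dirichlet problem: $\partial_Nw>0$ if $f(0)\geq0$ (\cite{BCN2}), and $w$ is one-dimensional if $f(\sup w)\leq0$ (\cite{BCN1}). By the first, the limit of $w$ as $x_N\to\infty$ is a stable entire solution, which is a constant $b$ by Lemma~\ref{stable}. By the second, $w=w(x_N)$. Since $\frac12(w')^2=F(b)-F(w)$ and $w'>0$ on $[0,\infty)$, we get $b\in\mathcal A$.

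In both cases $w=\phi_b$ for some $b\in\mathcal A$, and the constant $b$ is a local limit in $\R^N$. Let $a$ be the largest element of $\mathcal A$ that is such a local limit, and pass to a subsequence that realises it.

Item i) is trivial if $a=0$. Otherwise we use the sweeping argument of \cite{CS}. Given $\varepsilon>0$, minimising the energy on a large ball $B_T$ gives a solution $0<z<a$ that vanishes on $\partial B_T$ and has $z(0)>a-\varepsilon$. For large $n$, the inequality $u_n>z(\cdot-x)$ in $\overline{B_T(x)}$ holds for one point $x$ of the connected set $\{d>T\}$. By the strong maximum principle it holds for all of them. This proves i). Now every $b$ as above satisfies $b\geq a$ by i) and $b\leq a$ by the choice of $a$, which proves ii).
\end{proof}

Multiplying $f$ and $\lambda_n$ by reciprocal constants, we assume from now on that $f'(a)=-1$. Fix $\delta>0$ with $f'\leq-\frac12$ on $[a-\delta,a+\delta]$, and set
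\[
K_n=\{u_n\geq a+\delta\}.
\]
By Lemma~\ref{plateau}, $\dist(K_n,\partial\Omega_n)\to\infty$. For every $\kappa<1$ we have
\begin{equation}\label{decay}
(u_n-a)^+\leq C_\kappa e^{-\kappa\dist(x,K_n)},\qquad(a-u_n)^+\leq C_\kappa e^{-\kappa d(x)}.
\end{equation}
Indeed, $z=(u_n-a)^+$ satisfies $\Delta z\geq z/2$ outside $K_n$. Comparison with radial solutions on balls shows that $z$ is small far from $K_n$. There the constant $1/2$ can be replaced by any number less than $1$, and we compare again. The second bound follows in the same way from Lemma~\ref{plateau}~i).

We also need lower bounds with the sharp exponent.

\begin{lemma}\label{lower}
Let $x,y\in\overline\Omega$ be the endpoints of an open segment contained in $\Omega$, and let $D$ be a neighbourhood of $[x,y]$. Suppose that $w_n>0$ satisfies
\[
|\Delta w_n|\leq Cw_n\quad\text{and}\quad\Delta w_n\leq(1+Cw_n^\theta)w_n\quad\text{in }R(D\cap\Omega).
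\]
If $x_n/R\to x$, $y_n/R\to y$, $d(x_n),d(y_n)\geq1$ and $w_n(y_n)\geq c$, then $w_n(x_n)\geq e^{-|x-y|R-o(R)}$.
\end{lemma}

\begin{proof}
Fix $\kappa>1$, and let $x',y'$ be the points of the segment at a small distance $\varepsilon$ from $x,y$. Harnack chains from $y_n$ to $Ry'$ and from $Rx'$ to $x_n$ lose at most a factor $e^{C\varepsilon R}$. For a small constant $\delta'$, the function $\tilde w=\min\{w_n,\delta'\}$ satisfies $\Delta\tilde w\leq\kappa^2\tilde w$. Divide $[y',x']$ into finitely many steps of small length $h$. At each step, apply Harnack's inequality in a unit ball. Then compare $\tilde w$, in the concentric annulus of radii $1$ and $2hR$, with a radial solution of $\Delta z=\kappa^2z$ that vanishes on the outer sphere. The step loses at most a factor $e^{\kappa hR+o(R)}$. Let $\kappa\to1$ and $\varepsilon\to0$.
\end{proof}

Finally, let $g(s)=s+f(a+s)=O(|s|^{1+\theta})$, and let $\Gamma(x)\sim c|x|^{(1-N)/2}e^{-|x|}$ be the fundamental solution of $-\Delta+1$. By \cite{GNN}, a positive solution of $-\Delta U+U=g(U)$ that tends to zero at infinity is radial after a translation, and then $U/\Gamma$ has a finite positive limit at infinity. Since $U=\Gamma*g(U)$, this limit is
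\begin{equation}\label{CU}
C_U=\int_{\R^N}g(U)e^{x_1}\,dx>0 .
\end{equation}

\section{The concentration set}\label{S3}

In this section we assume that $K_n\neq\emptyset$ and, passing to a subsequence, that $K_n/R$ converges in the Hausdorff distance to a compact set $K\subset\overline\Omega$.

A point $x_*$ of a compact set $S\subset\overline\Omega$ is called \emph{exposed} if there is a unit vector $\omega$ such that
\[
(x-x_*)\cdot\omega<0\ \text{ for all }x\in S\setminus\{x_*\}\text{ near }x_*,\qquad\text{and}\qquad\omega\cdot\nu(x_*)>0\ \text{ if }x_*\in\partial\Omega .
\]

\subsection{Exposed points}

We use the method of moving planes in a ball, allowing an exponentially small error. The idea of spreading approximate symmetry along Harnack chains comes from the quantitative form of the method (see \cite{ABR}).

\begin{proposition}\label{exposed}
Every exposed point of $K$ lies in $\Omega$ and is isolated in $K$. If $P\in K\cap\Omega$ is isolated, then $K_n\cap B_{rR}(RP)$ has bounded diameter for small $r$. Along a subsequence, there are then $p_n$ with $p_n/R\to P$ and a ground state $U$ over $a$ such that $u_n(p_n+\cdot)\to a+U$ locally uniformly.
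\end{proposition}

\begin{proof}
Let $x_*$ be exposed by $\omega$. Fix $r>0$ such that $(x-x_*)\cdot\omega<0$ on $K\cap\overline{B_{2r}(x_*)}\setminus\{x_*\}$, and such that either $\overline{B_{5r}(x_*)}\subset\Omega$ or $\nabla d_\Omega\cdot\omega\leq-c$ in $\Omega\cap B_{5r}(x_*)$. Let $q_n$ maximise $x\cdot\omega$ on $K_n\cap\overline{B_{2rR}(Rx_*)}$. Then $q_n/R\to x_*$. Move the origin to $q_n$ and put $L=rR$. We have $x\cdot\omega\leq0$ on $K_n\cap\overline{B_L}$, and
\begin{equation}\label{cap}
y_n\in K_n\cap\overline{B_L}\ \text{ and }\ y_n\cdot\omega\geq-C\quad\Longrightarrow\quad|y_n|=o(R).
\end{equation}

\textbf{Step 1: moving the plane.} For $|t|\leq L/2$, set $s=x\cdot\omega-t$, $x^t=x-2s\omega$ and $G_t=\Omega_n\cap B_L\cap\{s>0\}$. The reflection of $G_t$ lies in $\Omega_n$. So $w_t(x)=u_n(x^t)-u_n(x)$ solves $\Delta w_t+c_tw_t=0$ in $G_t$, where $c_t$ is a difference quotient of $f$. We claim that
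\begin{equation}\label{sign}
c_t(x)\leq-\tfrac12\quad\text{if }x\in G_t\setminus K_n\text{ and }w_t(x)<0 .
\end{equation}
It suffices to see that $u_n(x^t)\geq a-\delta$, which is clear if $a=0$. If $a>0$, choose $T$ with $u_n\geq a-\delta$ on $\{d\geq T\}$. If $d(x^t)<T$, then $d$ increases along $[x,x^t]$ at a rate at least $c$. By Lemma~\ref{plateau}~ii), $u_n$ increases as well, contrary to $w_t(x)<0$.

Let $\Phi=(2-e^{-As})e^{\mu\langle x\rangle}$, with $\mu>0$ and $\mu^2+N\mu\leq\frac14$. In $G_t$,
\[
\Delta\Phi\leq\tfrac14\Phi-(A^2-2A)e^{-As}e^{\mu\langle x\rangle}.
\]
We fix $A$ so large that $\Delta\Phi+c_t\Phi<0$ wherever $c_t\leq-\frac12$ or $s\leq1/A$. At such points $w_t/\Phi$ cannot have a negative local minimum.

Call $t$ \emph{critical} if $w_t(y)\leq0$ at some $y\in K_n\cap\overline{B_L}$ with $s\geq1/A$. The critical values are negative and form a closed set. Let $t_n$ be the largest one, or $-L/2$ if there is none. For $t>t_n$, \eqref{sign} shows that a negative minimum of $w_t/\Phi$ can only be attained on $\partial G_t$. Since $w_t\geq0$ on the plane and on $\partial\Omega_n$, it is attained on $\partial B_L$. By continuity in $t$,
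\begin{equation}\label{almost}
w_t\geq-E_n\quad\text{in }G_t\cap B_{L/2}\text{ for all }t\geq t_n,\qquad E_n=Ce^{-\mu L/2}.
\end{equation}

\textbf{Step 2: the plane stops at bounded depth.} Suppose that $t_n\to-\infty$ along a subsequence. By \eqref{almost}, the local limit at the origin is an entire solution that is nonincreasing in the direction $\omega$. It is at least $a+\delta$ at $0$, and it tends to $a$ along $\R_+\omega$ by \eqref{decay}. By the strong maximum principle it is strictly monotone, hence stable, which contradicts Lemma~\ref{stable}.

Thus $t_n$ is bounded and critical. Let $y_n$ be a corresponding point, so that $|y_n|=o(R)$ by \eqref{cap}. In $G=G_{t_n}\cap B_{L/2}$, the function $z=w_{t_n}+2E_n$ is positive and $|\Delta z|\leq\Lambda z$. Harnack's inequality gives
\begin{equation}\label{chain}
|\nabla\log z|\leq\frac{C}{\min\{1,\dist(\cdot,\partial G)\}}\quad\text{in }G,\qquad\text{while}\quad z(y_n)\leq2E_n .
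\end{equation}

\textbf{Step 3: $x_*\in\Omega$.} Otherwise, the ray $y_n+\R_+\omega$ meets $\partial\Omega_n$ transversally after a length $o(R)$. Let $x_n$ be its first point with $d(x_n)=e^{-\varepsilon R}$. By \eqref{chain}, $z(x_n)\leq E_ne^{C\varepsilon R}$, and also $u_n(x_n)\leq Ce^{-\varepsilon R}$. For small $\varepsilon$ this gives $u_n(x_n^{t_n})\leq e^{-cR}$. On the other hand, the segment $[y_n,x_n^{t_n}]$ has length $o(R)$, and $d\geq d(y_n)\to\infty$ on it. So $u_n(x_n^{t_n})\geq e^{-o(R)}$, by Lemma~\ref{plateau}~i) if $a>0$ and by Harnack's inequality if $a=0$. This is a contradiction.

\textbf{Step 4: conclusion.} By \eqref{chain}, $z\to0$ uniformly in $B_{2cL}\cap\{x\cdot\omega\geq1\}$ for some small $c$. Suppose that $q\in K_n\cap B_{cL}$ and $q\cdot\omega\to-\infty$. Then $x=q^{t_n}$ belongs to that region and $\dist(x,K_n)\to\infty$. By \eqref{decay}, $w_{t_n}(x)\geq\delta-o(1)$, which is impossible. Hence $K_n\cap B_{cL}$ has bounded width in the direction $\omega$. By \eqref{cap}, $x_*$ is isolated in $K$.

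An isolated point $P\in K\cap\Omega$ is exposed by every direction, so the part of $K_n$ near $RP$ has bounded diameter. A local limit there is at least $a$, is not constant, and tends to $a$ at infinity by \eqref{decay}. It is therefore a translate of $a+U$ for a ground state $U$.
\end{proof}

\subsection{The balance law}

Recall the notation \eqref{rho}. We say that $P\in K$ is \emph{unobstructed} if $\Omega$ contains the open segments from $P$ to all the points $Q\in K$ with $|Q-P|=\rho(P)$. This is automatic if $a>0$.

The next result assumes nothing about the shape of $u_n$ away from $P$. A truncation at an exponentially small level replaces the rest of the solution by sources of a definite sign.

\begin{proposition}\label{balance}
If $P\in K$ is unobstructed and $\rho(P)>0$, then the convex hull of $\mathcal N(P)$ contains $0$.
\end{proposition}

\begin{proof}
Take $p_n$ and $U$ from Proposition~\ref{exposed}, and translate so that $p_n=0$ and $P=0$. Write $\rho=\rho(P)$, $K'=K\setminus\{0\}$, $v=u_n-a$ and $B=B_{\rho R/2}$. A quantity is called \emph{negligible} if it is $O(e^{-(\rho+c)R})$ for some $c>0$. By \eqref{decay} and the triangle inequality, for every $\kappa<1$,
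\begin{equation}\label{tails}
|v|\leq C_\kappa e^{-\kappa|x|}\ \text{ in }B,\qquad\Gamma|v|\leq e^{-\rho R+o(R)}\ \text{ outside }B .
\end{equation}
If $a>0$ and some $Q\in K'\cap\partial\Omega$ has $|Q|=\rho$, then $\pm Q\in\mathcal N(P)$ and we are done. We exclude this case from now on.

\textbf{Step 1: truncation.} Fix a small $\varepsilon\in(0,\rho/8)$ and let $\tau=e^{-\varepsilon R}$. Define $W=v$ in $B$ and $W=\max\{-\tau,\min\{v,\tau\}\}$ outside $B$. The two definitions agree near $\partial B$. By Kato's inequality,
\[
-\Delta W+W=g(v)1_B+g(v)1_{\{|v|<\tau\}\setminus B}+\mu_+-\mu_-\quad\text{in }\R^N,
\]
where $\mu_\pm$ are nonnegative measures of mass at most $C$ on unit balls. The measure $\mu_+$ is supported in $\{v\geq\tau\}\setminus B$, and equals $\tau\,dx$ on $\{v>\tau\}\setminus B$. By \eqref{decay}, its support is within $(\varepsilon+o(1))R$ of $RK'$. If $a>0$, the same holds for $\mu_-$, with $-v$ and $\R^N\setminus\Omega$ in place of $v$ and $K'$. If $a=0$, then $\mu_-=|\partial_\nu u_n|\,dS$ on $\partial\Omega_n$. Testing the equation with a bump function gives the following bound:
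\begin{equation}\label{mass}
\mu_\pm(B_{1/2}(y))\leq C\tau\quad\text{if $B_1(y)$ meets neither $B$ nor the support of $\mu_\mp$.}
\end{equation}

If $a>0$, let $\chi\equiv1$. If $a=0$, let $\chi$ be a cut-off function, with bounded derivatives, that vanishes within distance $2$ of $\{z\in\partial\Omega_n:\dist(z,K_n)\leq2\varepsilon R\}$ and equals $1$ beyond distance $3$. In both cases $\chi=1$ in $B_{2\rho R/3}$.

\textbf{Step 2: the total force vanishes.} Let $V=\Gamma*(g(v)1_B)$. By \eqref{tails}, $|g(v)|\leq Ce^{-(1+\theta/2)|x|}$ in $B$. Dominated convergence and \eqref{CU} give
\begin{equation}\label{far}
\nabla V(y)=-\Gamma(y)\Big(C_U\frac{y}{|y|}+o(1)\Big)\quad\text{uniformly for }|y|\geq\rho R/4 ,
\end{equation}
and $|D^2V|\leq C\Gamma$ outside $B_{2\rho R/3}$. We test against $\nabla V$ the identity
\[
(-\Delta+1)(\chi W)=\chi(-\Delta+1)W-2\operatorname{div}(W\nabla\chi)+W\Delta\chi .
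\]
The left-hand side gives $-\int_Bg(v)\nabla v$. This is an integral over $\partial B$ of a term $O(|v|^{2+\theta})$, so it is negligible. On the right, $\int_Bg(v)\nabla V=0$ because $\nabla\Gamma$ is odd. The term $g(v)1_{\{|v|<\tau\}\setminus B}$ is bounded by $C\tau^\theta|v|$, so its contribution is negligible by \eqref{tails}.

Derivatives of $\chi$ occur only if $a=0$. Near a point $Rz$ of their support, with $z\in\partial\Omega$, we have
\[
\Gamma|W|\leq\exp\big(-R(|z|+\max\{\varepsilon,\dist(z,K')\})+o(R)\big).
\]
Since $P$ is unobstructed, $|z|+\dist(z,K')>\rho$ unless $z\in K'$. Hence $|z|+\max\{\varepsilon,\dist(z,K')\}>\rho$ on the compact set $\partial\Omega$, and these terms are negligible too. We conclude that
\begin{equation}\label{force}
\int\chi\Gamma\Big(\frac y{|y|}+o(1)\Big)(d\mu_+-d\mu_-)\quad\text{is negligible.}
\end{equation}

\textbf{Step 3: where the measures concentrate.} We describe points in the variable $y/R$. If $a>0$ and $\varepsilon$ is small, the points within $2\varepsilon$ of both $K'$ and $\R^N\setminus\Omega$ have norm at least $\rho+c$, because of the case excluded above. Their contribution to $\Gamma\mu_\pm$ is negligible, and \eqref{mass} applies on the rest of the supports. If $a=0$, then \eqref{mass} applies on the support of $\chi\mu_+$. It follows that $\chi\Gamma\mu_+$ has negligible mass outside any fixed neighbourhood of
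\[
\{y:|y|+\varepsilon\leq\rho,\ \dist(y,K')\leq\varepsilon\}=\{(1-\varepsilon/\rho)Q:Q\in K',\ |Q|=\rho\}.
\]
If $a>0$, the same holds for $\chi\Gamma\mu_-$ and the set $\{(1-\varepsilon/\rho)z:z\in\partial\Omega,\ |z|=\rho\}$. If $a=0$, then $|\partial_\nu u_n|\leq e^{-\dist(\cdot,K_n)+o(R)}$. So $\chi\Gamma\mu_-$ is negligible away from the points $z\in\partial\Omega\setminus K$ with $|z|+\dist(z,K)\leq\rho$. As $P$ is unobstructed, these points satisfy $2|z|=\rho$.

\textbf{Step 4: the total mass is not negligible.} We show that $M_n=\int\chi\Gamma\,(d\mu_++d\mu_-)\geq e^{-\rho R-o(R)}$.

Suppose that some $Q\in K'$ has $|Q|=\rho$. If $a=0$, apply Lemma~\ref{lower} to $u_n$. If $a>0$, then $Q\in\Omega$, so $v\geq-e^{-c_1R}$ in $B_{c_1R}(RQ)$ for some $c_1>0$. We then take $\varepsilon<c_1$ and apply the lemma to $v+2e^{-c_1R}$. In both cases, $v>\tau$ on the unit ball centred at $R(1-\varepsilon'/\rho)Q$, for every $\varepsilon'\in(0,\varepsilon)$ and large $n$. Thus $M_n\geq\tau e^{-(\rho-\varepsilon')R-o(R)}$, and we let $\varepsilon'\to\varepsilon$.

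Otherwise, some $z\in\partial\Omega\setminus K$ has $\sigma|z|=\rho$. If $a>0$, we argue in the same way with $2e^{-c_1R}-v$ and $\mu_-$, starting from a point near $Rz$ with $d=1$. If $a=0$, Lemma~\ref{lower} along $[0,z]$ and Hopf's lemma give $|\partial_\nu u_n|\geq e^{-\rho R/2-o(R)}$ on a piece of $\partial\Omega_n$ of unit size near $Rz$. There $\chi=1$ and $\Gamma\geq e^{-\rho R/2-o(R)}$, so the bound follows.

Dividing \eqref{force} by $M_n$ and using Step 3, we find that $0$ is an average of the normalised vectors of $\mathcal N(P)$.
\end{proof}

The two propositions combine as follows. Let $S_\eta=\{P\in K:\rho(P)\leq\eta\}$ for $\eta>0$. This set is compact, since $\rho$ vanishes at the accumulation points of $K$.

\begin{corollary}\label{outer}
There are no $\eta>0$, $x_0\in\R^N$ and unobstructed $P\in S_\eta$ such that
\begin{enumerate}
\item[i)] $|Q-x_0|\leq|P-x_0|$ for all $Q\in S_\eta$ with $|Q-P|\leq\eta$,
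\item[ii)] if $\sigma d_\Omega(P)\leq\eta$, then $(P-x_0)\cdot\nu(z)>0$ at the points $z\in\partial\Omega$ nearest to $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every $Q\in K$ with $0<|Q-P|\leq\eta$ belongs to $S_\eta$, so $(Q-P)\cdot(P-x_0)<0$ by i). By ii), $P$ is then exposed in $K$. (If $P=x_0$, it is isolated and lies in $\Omega$.) Proposition~\ref{exposed} gives $\rho(P)>0$. All the vectors in $\mathcal N(P)$ have a negative product with $P-x_0$, which contradicts Proposition~\ref{balance}.
\end{proof}

\section{An auxiliary problem}\label{S4}

In this section, $\Omega$ and $f$ are as in Theorem~\ref{T3}, and $r$ is the inradius of $\Omega$. Fix $a\in\mathcal A$, which is positive since $f(0)>0$, and normalise $f'(a)=-1$. Let $\ou$ be the maximal solution in $[0,a]$ on $\Omega_n$, and write $\phi=\phi_a$ and $w=a-\ou>0$. The function $\ou$ lies above the subsolutions used in Lemma~\ref{plateau}, so its plateau is $a$ and $\ou-\phi(d)\to0$ uniformly. By \eqref{decay} and Lemma~\ref{lower},
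\begin{equation}\label{wsize}
e^{-d-o(R)}\leq w\leq C_\kappa e^{-\kappa d}\quad\text{for every }\kappa<1.
\end{equation}
It turns out that $w$ is, to leading order, the potential felt by a spike. We first show that it is convex.

\begin{lemma}\label{convex}
There are $T,c>0$ such that $D^2w\geq cR^{-1}w\,I$ in $\{d\geq T\}$ for large $n$.
\end{lemma}

\begin{proof}
Let $\tilde d(x)=R\tilde d_\Omega(x/R)$, where $\tilde d_\Omega\in C^3(\overline\Omega)$ is positive in $\Omega$ and equals $d_\Omega$ near $\partial\Omega$. Then $\Delta\phi(\tilde d)+f(\phi(\tilde d))=O(1/R)$. The function $z=R(\ou-\phi(\tilde d))$ is bounded, since otherwise a local limit of $z/\|z\|_\infty$ at a maximum point of $|z|$ would contradict Lemma~\ref{linear}. Near the boundary, the local limits of $z$ solve $\Delta z+f'(\phi)z=H\phi'$ in a half-space, with $H$ constant and zero boundary values. By Lemma~\ref{linear} they are invariant under tangential translations. The convergence is $C^2$ in the interior.

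Write $\Delta w=G(w)$ with $G(s)=f(a-s)$, and let $C_0>0$ bound $|G''|$ on $[0,a]$. On $\{d=T\}$, the above gives
\[
D^2w-2C_0\nabla w\otimes\nabla w\geq\big(-\phi''-4C_0(\phi')^2-C/R\big)\nabla d\otimes\nabla d-\phi'D^2d-o(1/R)I .
\]
We fix $T$ so large that $-\phi''(T)>4C_0\phi'(T)^2$. Since the curvatures of $\partial\Omega$ are positive, the right-hand side is at least $cR^{-1}I$.

For large $T$, $w$ is small in $\{d\geq T\}$, so $G'(w)\geq\frac12$ there. Let $\mathcal L=\Delta-G'(w)$ and let $\xi$ be a unit vector. Then
\[
\mathcal Lw_{\xi\xi}=G''(w)w_\xi^2,\qquad\mathcal L(w_\xi^2)\geq\tfrac12w_\xi^2,\qquad\mathcal Lw\geq-\tfrac12C_0w^2,\qquad\mathcal L(w^2)\geq\tfrac12w^2 .
\]
Hence $\mathcal L(w_{\xi\xi}-2C_0w_\xi^2)\leq0\leq\mathcal L(w+C_0w^2)$. The maximum principle yields $w_{\xi\xi}-2C_0w_\xi^2\geq cR^{-1}(w+C_0w^2)$ in $\{d\geq T\}$.
\end{proof}

\begin{proposition}\label{one}
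Let $U$ be a nondegenerate ground state over $a$. For large $n$ there are nondegenerate solutions $u_n^*$ in $\Omega_n$ and points $p_n$ such that
\begin{equation}\label{onespike}
\|u_n^*-\ou-U(\cdot-p_n)\|_\infty\to0,\qquad d(p_n)\geq rR/2 .
\end{equation}
Any sequence of solutions that satisfies \eqref{onespike} for some points $p_n$ coincides with $u_n^*$ for large $n$.
\end{proposition}

\begin{proof}
We use a Lyapunov--Schmidt reduction. For $d(p)>rR/8$, let $U_p=U(\cdot-p)$ and $Z_p=\ou+\zeta(d)U_p$, where $\zeta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Put $\varepsilon=e^{-d(p)}$, and write $\tO(\varepsilon^s)$ for a quantity bounded by $\varepsilon^se^{o(R)}$, uniformly in $p$. By \eqref{wsize}, $wU_p=\tO(\varepsilon)$. Hence the error
\[
\mathcal E=\Delta Z_p+f(Z_p)=f(\ou+U_p)-f(\ou)-f(a+U_p)+\tO(\varepsilon)1_{\{d\leq2\}}
\]
is $\tO(\varepsilon)$, together with its first two derivatives in $p$. We look for $y\in C(\overline{\Omega_n})$ and $b\in\R^N$ that solve
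\begin{equation}\label{aux}
-\Delta(Z_p+y)=f(Z_p+y)+b\cdot\nabla U_p\ \text{ in }\Omega_n,\qquad y|_{\partial\Omega_n}=0,\qquad\int_{\Omega_n}y\nabla U_p=0 .
\end{equation}

Under the last two conditions, the linear equation $-\Delta y-f'(Z_p)y=h+b\cdot\nabla U_p$ implies
\begin{equation}\label{inverse}
\|y\|_\infty+|b|\leq C\|h\|_\infty .
\end{equation}
Otherwise, take a sequence with $\|y\|_\infty+|b|=1$ and $h\to0$. Testing the local limit at $p$ with $\nabla U$ gives $b\to0$. This limit then vanishes by nondegeneracy and orthogonality. All the other local limits vanish by Lemma~\ref{linear}, a contradiction.

By the Fredholm alternative and the contraction principle, \eqref{aux} has a unique solution $(y_p,b(p))$ in a ball about $0$ whose radius does not depend on $n$ or $p$. It is of class $C^2$ in $p$. Differentiating \eqref{aux} and using \eqref{inverse}, we see that $y_p$, $b(p)$ and their first two derivatives in $p$ are $\tO(\varepsilon)$.

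To compute $b$, write the equation as
\[
-\Delta y-f'(a+U_p)y=\mathcal E+O\big((w+|y|)|y|\big)+b\cdot\nabla U_p
\]
and test it with $\nabla U_p$. The left-hand side leaves a boundary term $\tO(\varepsilon^2)$, and the remainder also contributes $\tO(\varepsilon^2)$. In $\{d>2\}$ we have $\mathcal E=-g'(U_p)w+O(w^2U_p)$. With $A=\int_{\R^N}(\partial_1U)^2$, and since $g(U)=O(U^2)$, an integration by parts gives
\[
Ab(p)=-\int_{B_{d(p)}(p)}g(U_p)\nabla w+\tO(\varepsilon^2).
\]
In this ball, $(\Delta-1)\nabla w=O(w|\nabla w|)=\tO(\varepsilon^2)e^{2|x-p|}$. So the mean of $\nabla w$ over $\partial B_t(p)$ is $j(t)\nabla w(p)+\tO(\varepsilon^2)e^{2t}$, where $j(t)$ is the mean of $e^{x_1}$ over $\partial B_t$. By \eqref{CU},
\begin{equation}\label{reduced}
Ab(p)=-C_U\nabla w(p)+\tO(\varepsilon^2).
\end{equation}
The remainder in \eqref{reduced} has second derivatives $\tO(\varepsilon)$, so its first derivatives are $\tO(\varepsilon^{3/2})$ by interpolation. By Lemma~\ref{convex} and \eqref{wsize}, the symmetric part of $Db$ is negative definite on the convex set $\{d>rR/4\}$. Hence $b$ has at most one zero there.

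The minimum point $p_0$ of $w$ has $d(p_0)=rR-o(R)$ by \eqref{wsize}. Lemma~\ref{convex} and \eqref{reduced} give $b(p)\cdot(p-p_0)<0$ on $\partial B_1(p_0)$. So $b$ has a zero $p\in B_1(p_0)$, and we set $u_n^*=Z_p+y_p$.

Given any solutions $u_n$ that satisfy \eqref{onespike}, we can move $p_n$ by $o(1)$ so that $u_n-Z_{p_n}$ is orthogonal to $\nabla U_{p_n}$. Then $(u_n-Z_{p_n},0)$ solves \eqref{aux}. Thus $b(p_n)=0$ and $u_n=u_n^*$.

Finally, let $\psi$ solve the Dirichlet problem linearised at $u_n^*$. Choose $\xi\in\R^N$ such that $\psi-\xi\cdot\nabla_p(Z_p+y_p)$ is orthogonal to $\nabla U_p$. Estimate \eqref{inverse} also holds with $f'(u_n^*)$ in place of $f'(Z_p)$. It shows that this difference and $Db(p)\xi$ both vanish. Therefore $\xi=0$ and $\psi=0$.
\end{proof}

\section{Proofs of the main results}\label{S5}

The shape of the domain enters the proof of Theorem~\ref{T1} only through the following lemma.

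\begin{lemma}\label{geometry}
If $\Omega$ is as in Theorem~\ref{T1}, every nonempty compact set $S\subset\overline\Omega$ has an exposed point.
\end{lemma}

\begin{proof}
We may assume that $S$ has at least two points. In the star-shaped case, take a point of $S$ farthest from $x_0$.

Let $\Omega$ be planar and simply connected. With its length metric $\ell$, the set $\overline\Omega$ is a CAT(0) space (\cite{Bi}). Shortest paths are straight in $\Omega$ and bend only along $\partial\Omega$, so their unit tangents are uniformly Lipschitz. Angles between them are the Euclidean ones, since $\ell(x,y)/|x-y|\to1$ as $|x-y|\to0$.

Fix $x_0\in\Omega$, let $x_*$ maximise $\ell(x_0,\cdot)$ on $S$, and let $\ell_*>0$ be the maximum. Let $\omega$ be the final unit tangent of the shortest path from $x_0$ to $x_*$. For $x\in S\setminus\{x_*\}$, let $\xi$ be the initial unit tangent of the shortest path from $x_*$ to $x$. The CAT(0) cosine inequality reads $\ell(x_0,x)^2\geq\ell_*^2+\ell(x_*,x)^2+2\ell_*\ell(x_*,x)\,\omega\cdot\xi$. Hence
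\begin{equation}\label{cosine}
\omega\cdot\xi\leq-\ell(x_*,x)/(2\ell_*).
\end{equation}
If $x_*\in\Omega$, this shows that $\omega$ exposes $x_*$.

Let $x_*\in\partial\Omega$ and $\nu=\nu(x_*)$, so that $\omega\cdot\nu\geq0\geq\xi\cdot\nu$. If $\omega\neq\nu$, these two vectors span the plane, and so $(\omega+\nu)\cdot\xi\leq-c$. Since $\xi-(x-x_*)/|x-x_*|\to0$ as $x\to x_*$, the direction of $\omega+\nu$ exposes $x_*$.

Let $\omega=\nu$. If the shortest paths to all the nearby points of $S$ are segments, then $\nu$ exposes $x_*$ by \eqref{cosine}. Otherwise, the initial segments of such paths end at points $x'\in\partial\Omega\setminus\{x_*\}$ arbitrarily close to $x_*$, with $(x'-x_*)\cdot\nu\leq-|x'-x_*|^2/(2\ell_*)$. Then $\partial\Omega$ has positive curvature at $x_*$, and $\nu$ exposes $x_*$ even in $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We use the notation of Sections~\ref{S2} and~\ref{S3}. Suppose first that $K_n=\emptyset$ along a subsequence. Then $u_n\leq a$ by the maximum principle, so $a>0$, and Lemma~\ref{plateau} gives \eqref{expansion} with $m=0$. The maximal solution $\ou_n\geq u_n$ in $[0,a]$ has the same expansion. If $\ou_n\neq u_n$ for infinitely many $n$, a local limit of their normalised difference contradicts Lemma~\ref{linear}.

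It remains to treat nonempty limit sets $K$. We claim that there is $\eta'>0$, depending only on $\Omega$, such that $S_{\eta'}=\emptyset$ for every $K$ that arises from any $f$ and any sequence of solutions.

First, all the points of $S_\eta$ are unobstructed when $\eta$ is small. This is clear if $\rho(P)\leq d_\Omega(P)$. Otherwise, $d_\Omega(P)<\rho(P)\leq\min\{\eta,2d_\Omega(P)\}$. Since $\partial\Omega$ is almost flat at this scale, $(z-P)\cdot\nu(z)>0$ for all $z\in\partial\Omega$ with $|z-P|\leq\rho(P)$. So a ray from $P$ that meets $\partial\Omega$ leaves $\overline\Omega$ and does not return within the distance $\rho(P)$.

If the claim fails, there are limit sets $K^j$ for which $S^j=S_{1/j}$ is nonempty. We may assume that $S^j\to S$ in the Hausdorff distance. By Lemma~\ref{geometry}, some $\omega$ exposes a point $x_*$ of $S$. Take $r$ small and then $x_0=x_*-T\omega$ with $T$ large, so that
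\begin{gather*}
|x-x_0|<|x_*-x_0|\quad\text{for }x\in S\text{ with }r/2\leq|x-x_*|\leq r,\\
(x-x_0)\cdot\nu(z)>0\quad\text{for }x\in B_r(x_*)\text{ and }z\in\partial\Omega\cap B_r(x_*).
\end{gather*}
For large $j$, a point of $S^j\cap\overline{B_r(x_*)}$ farthest from $x_0$ lies in $B_{r/2}(x_*)$. This contradicts Corollary~\ref{outer} and proves the claim.

Thus $K$ is a finite set $\{P_1,\dots,P_m\}$, with the stated separation for $\eta=\eta'/2$. By Proposition~\ref{exposed}, $K_n$ consists of $m$ clusters of bounded diameter, and near each of them $u_n-a$ converges to a ground state. Together with Lemma~\ref{plateau} and \eqref{decay}, this gives \eqref{expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $m\geq1$ and $\rho_*=\min_K\rho$. The balls $B_{\rho_*/2}(P_i)$ lie in $\Omega$, and a point at which two of them touch cannot belong to the $C^2$ boundary. So the points of $S_{\rho_*}$ are unobstructed, and i) follows from Proposition~\ref{balance}.

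For ii), suppose that $\rho_*<\sigma r$, and let $P\in S_{\rho_*}$ be farthest from $x_0$. If $\sigma d_\Omega(P)\leq\rho_*$ and $z\in\partial\Omega$ is nearest to $P$, then
\[
(P-x_0)\cdot\nu(z)=(z-x_0)\cdot\nu(z)-d_\Omega(P)>0 .
\]
This contradicts Corollary~\ref{outer}.

For iii), apply ii) with $B_r(x_0)$ the largest inscribed ball. It gives $d_\Omega(P_i)\geq r$, so $P_i=x_0$ for every $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The blow-up argument of \cite{GS} bounds all the positive solutions by a constant $M$ that does not depend on $\lambda\geq1$. We modify $f$ above $M+1$ so that it satisfies \eqref{H} with $\mathcal Z=\{0,\beta\}$ and $\beta>M+1$. Then $a=0$ in Theorem~\ref{T1}. By \eqref{decay}, the normalised energies of any sequence of solutions converge, along a subsequence, to $\sum_i\int_{\R^N}U_i^{p+1}<\infty$. This proves the bound. A smooth bounded planar domain that is not simply connected has nontrivial homology, and the $m$-peak solutions of \cite{DY1} have arbitrarily large normalised energy.
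\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
It suffices to count the solutions along an arbitrary sequence $\lambda_n\to\infty$. By \eqref{area}, $\beta\in\mathcal A$. So the maximal solution in $[0,\beta]$ belongs to $\Oab$ for large $n$, and it is nondegenerate by Lemma~\ref{linear}. Proposition~\ref{one} provides a nondegenerate solution for each of the $k$ pairs $(a,U)$. It is positive because $f>0$ on $(-\infty,0]$, and its maximum tends to $a+U(0)\in(\alpha,\beta)$. These $k+1$ solutions have different limit profiles, so they are distinct.

Conversely, let $u_n\in\Oab$ be solutions, and apply Theorem~\ref{T1}. If $m=0$, then $a=\beta$ and $u_n$ is the maximal solution. Otherwise, since $\Omega$ is strictly convex, Theorem~\ref{T2}~iii) shows that there is exactly one spike, at the centre of the largest inscribed ball. Its height satisfies $a+U(0)\geq\alpha$, and equality is impossible because $U$ is not constant. By Proposition~\ref{one}, $u_n$ is eventually one of the solutions already found. This proves the first assertion.

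Now fix a large $\lambda$. Let $T_\gamma$ and $T_\infty$ be the inverses of $-\Delta+1$ on $C(\overline\Omega)$ with Robin and Dirichlet conditions. The function $z=T_\gamma h-T_\infty h$ satisfies $\Delta z=z$ in $\Omega$ and $\partial_\nu z+\gamma z=-\partial_\nu T_\infty h$ on $\partial\Omega$. The maximum principle gives $\|T_\gamma-T_\infty\|\leq C/\gamma$.

By nondegeneracy and the contraction principle, for large $\gamma$ the equation $u=T_\gamma(u+\lambda f(u))$ has exactly one solution in a fixed small neighbourhood of each of the $k+1$ Dirichlet solutions. These Robin solutions are positive by the maximum principle, so they belong to $\Oab$. By \cite[Lemma~2.10]{CMM}, any Robin solutions in $\Oab$ with $\gamma\to\infty$ converge uniformly, along a subsequence, to a solution of \eqref{P}. The limit belongs to $\Oab$ by the strong maximum principle. Hence there are no other Robin solutions in $\Oab$ for large $\gamma$.
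\end{proof}

\end{document}
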